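\documentclass[12pt,a4paper]{amsart}

\usepackage{amsfonts,amsthm,amssymb,latexsym,amsmath}
\usepackage[all,cmtip]{xy}
\usepackage{enumerate}
\usepackage[left=3cm,right=2cm,top=3cm,bottom=2cm]{geometry}

\newtheorem{Teo}{Theorem}
\newtheorem{Lema}[Teo]{Lemma}

\newcommand{\PP}{\mathbb{P}^3}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\sHom}{\mathcal{H}om}
\newcommand{\sExt}{\mathcal{E}xt}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\im}{im}

\title[Sheaves with singularities of mixed dimension: a short proof]{Moduli components of rank 2 sheaves on $\mathbb{P}^3$ with singularities of mixed dimension: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
\noindent Ivanov and Tikhomirov found three irreducible components, of dimensions 22, 24 and 26, in the moduli scheme of semistable rank 2 sheaves on $\PP$ with $c_1=0,\ c_2=3,\ c_3=0$. A general sheaf $E$ in each of them is an elementary transformation of a reflexive sheaf $F$, and is singular along a line and at isolated points. We give a short proof of their theorem. It rests on the inequality $\dim\Ext^1(E,E)\le\dim\Ext^1(F,F)+\dim\Hom(E,F/E)$, which we deduce from Serre duality and the vanishing of $H^1$ of one line bundle on the line.
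\end{abstract}

\maketitle

\section{Introduction}\label{intro}

We write $\mathcal{M}(0,k,2n)$ for the Gieseker-Maruyama scheme parametrizing semistable rank 2 sheaves on $\PP$ with $(c_1,c_2,c_3)=(0,k,2n)$, and $\mathcal{R}(0,k,2n)$ for its open subscheme of $\mu$-stable reflexive sheaves. The scheme $\mathcal{M}(0,3,0)$ is abbreviated to $\mathcal{M}(3)$. The set of points where a sheaf $E$ fails to be locally free is denoted by $\Sing(E)$.

In the components of $\mathcal{M}(3)$ described in \cite{ES}, \cite{JMT}, a general sheaf is either locally free or has a singular locus of pure dimension. The first components with singularities of mixed dimension were found by Ivanov and Tikhomirov \cite[Theorem 3]{IT}. The purpose of this article is to give a simpler proof of their result, which is Theorem \ref{Thm} below. The main task is to control the tangent space $\Ext^1(E,E)$, where $E$ is a subsheaf of a reflexive sheaf $F$. The earlier treatments known to us are the following.
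\begin{enumerate}[(i)]
\item In \cite{IT} the sheaves $\sHom(E,E)$ and $\sExt^1(E,E)$ are computed and inserted into the local-to-global sequence. This needs the vanishing of $H^2(\sHom(F,F))$, which is derived from a description of $F$ by the Serre construction and from its cohomology table.

\item Almeida, Jardim and Tikhomirov \cite[Main Theorem 1]{AJT} extend the result to other Chern classes. Assuming $\Ext^2(F,F)=0$, they compute the Euler characteristic $\chi(E,E)$ and then find $\Ext^2(E,E)$ from the local-to-global spectral sequence.

\item Ivanov \cite{I} replaces the line by a smooth rational or complete intersection curve, also assuming $\Ext^2(F,F)=0$.
\end{enumerate}

Let us recall the families constructed in \cite{IT}. Fix $n\in\{1,2\}$ and integers $r,s\ge0$ with $r+s=n+1$. Take $[F]\in\mathcal{R}(0,2,2n)$, a line $l$ and a reduced set $W$ of $s$ points such that
\begin{equation}\label{adm}
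l,\ W,\ \Sing(F)\ \text{ are pairwise disjoint},\qquad F|_l\simeq2\OO_l.
\end{equation}
Put $Z=l\sqcup W$ and $Q=\OO_Z(r)\simeq\OO_l(r)\oplus\OO_W$. Every epimorphism $\phi:F\twoheadrightarrow Q$ gives an exact triple
\begin{equation}\label{main}
0\longrightarrow E\overset{i}{\longrightarrow}F\overset{\phi}{\longrightarrow}Q\longrightarrow0,
\end{equation}
and $E$ is called an \textit{elementary transformation} of $F$. The sheaf $E$ is $\mu$-stable, being a subsheaf of $F$ with the same rank and first Chern class. If $h$ is the class of a plane, then $\ch F=2-2h^2+nh^3$ and $\ch Q=h^2+(r+s-1)h^3$. Hence $\ch E=2-3h^2$, that is, $[E]\in\mathcal{M}(3)$. Let
$$
\mathcal{X}(n,s)\subset\mathcal{M}(3)
$$
be the set of all points $[E]$ so obtained. The theorem concerns the three families with $r\ge2$, namely $\mathcal{X}(1,0)$, $\mathcal{X}(2,0)$ and $\mathcal{X}(2,1)$.

Our proof computes none of the sheaves and groups named in (i) and (ii). The idea is that the obstruction to extending a first order deformation of $E$ to one of the pair $E\subset F$ lies in $\Ext^2(Q,F)$. This obstruction is killed by the map $\phi_*:\Ext^2(Q,F)\to\Ext^2(Q,Q)$, simply because $\phi\circ i=0$. For $r\ge2$ the map $\phi_*$ is injective (Lemma \ref{L1}), so to first order $E$ deforms only by moving $F$ and its quotient (Lemma \ref{L2}). A count of parameters in Section \ref{sec3} then finishes the proof.

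Comparing $\Ext^1(E,E)$ with the tangent space $\Hom(E,Q)$ of a Quot scheme is a standard device, familiar from ideal sheaves. For the relation between moduli of higher rank sheaves and Quot schemes when $\dim Q=0$, see \cite{GJ}, \cite{ABJR}. The vanishing $H^1(\OO_l(2r-4))=0$ that we use also appears earlier, in Serre dual form: through the sheaf $\OO_l(2-2r)$ in \cite{IT}, and as the condition $h^0(\omega_C(4)\otimes L^{-2})=0$ in \cite{I}. What we add is that it makes $\phi_*$ injective, and that this injectivity suffices.

We work over an algebraically closed field $\mathbf{k}$ of characteristic 0 and quote the following results. Only the first is specific to our Chern classes, and it is used in \cite{IT} as well.
\begin{enumerate}[(A)]
\item For $n=1,2$ the scheme $\mathcal{R}(0,2,2n)$ is smooth and irreducible of dimension 13 \cite[Theorems 2.8, 2.12]{Chang}.

\item The tangent space to the moduli scheme at a stable sheaf $G$ is $\Ext^1(G,G)$. The stable locus is the base of a principal $\mathrm{PGL}(N)$-bundle, whose total space is open in a Quot scheme and whose projection is induced by the universal quotient \cite[Corollaries 4.5.2, 4.3.5]{HL}.

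\item (Grauert-M\"ulich.) A $\mu$-stable reflexive rank 2 sheaf on $\PP$ with $c_1=0$ is trivial on a general line \cite[Section 3.1]{HL}.

\item (Serre duality.) For coherent sheaves $G,G'$ on $\PP$ there are isomorphisms $\Ext^j(G,G')\simeq\Ext^{3-j}(G',G(-4))^{\vee}$, functorial in both arguments \cite[Theorem 3.12]{Huy}.
\end{enumerate}

\section{Some properties of elementary transformations along a line and points}\label{sec2}

In this section we fix a triple (\ref{main}) with $r\ge2$. Of the rank 2 sheaf $F$ we use only the conditions (\ref{adm}).

\begin{Lema}\label{L1}
{\rm(a)} $\dim\Hom(E,Q)\le2r+4s+5$.

{\rm(b)} The map $\phi_*:\Ext^2(Q,F)\to\Ext^2(Q,Q)$ is injective.
\end{Lema}

\noindent\textit{Proof.} The bundle $F|_Z$ is trivial of rank 2. Comparing determinants, we see that $\phi$ induces an exact triple $0\to\OO_Z(-r)\to F|_Z\to Q\to0$ of vector bundles on $Z$. Dualize it on $Z$ and tensor with $Q$. The result is the exact triple
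\begin{equation}\label{key}
0\longrightarrow\sHom(Q,Q)\overset{\phi^*}{\longrightarrow}\sHom(F,Q)\longrightarrow\OO_Z(2r)\longrightarrow0,
\end{equation}
from which both assertions will follow.

(a) In view of (\ref{key}), the functor $\sHom(-,Q)$ turns (\ref{main}) into an exact sequence
$$
0\longrightarrow\OO_Z(2r)\longrightarrow\sHom(E,Q)\longrightarrow\sExt^1(Q,Q).
$$
Here $\sExt^1(Q,Q)\simeq\sExt^1(\OO_Z,\OO_Z)\simeq N_{Z/\PP}\simeq2\OO_l(1)\oplus3\OO_W$. Taking global sections gives $\dim\Hom(E,Q)\le(2r+1+s)+(4+3s)$.

(b) By (D), we have to prove that the bottom arrow is surjective in the commutative square
$$
\xymatrix{
H^1(\sHom(Q,Q(-4)))\ar[r]^-{\phi^*}\ar[d] & H^1(\sHom(F,Q(-4)))\ar[d]\\
\Ext^1(Q,Q(-4))\ar[r]^-{\phi^*} & \Ext^1(F,Q(-4)),
}
$$
whose vertical arrows are the canonical ones. The top arrow is surjective by (\ref{key}) twisted by $\OO_{\PP}(-4)$, since
$$
H^1(\OO_Z(2r-4))=H^1(\OO_l(2r-4))=0\qquad\text{for }r\ge2.
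$$
The cokernel of the right arrow embeds in $H^0(\sExt^1(F,Q(-4)))$, which is zero because $F$ is locally free along $Z$. So the right arrow is surjective too, and hence so is the bottom one. \hfill$\Box$

\begin{Lema}\label{L2}
$\dim\Ext^1(E,E)\le\dim\Ext^1(F,F)+\dim\Hom(E,Q)$.
\end{Lema}

\noindent\textit{Proof.} The long exact sequences of (\ref{main}) form a commutative diagram
$$
\xymatrix{
 & & \Ext^1(F,F)\ar[d]^-{i^*} & \\
\Hom(E,Q)\ar[r] & \Ext^1(E,E)\ar[r]^-{i_*} & \Ext^1(E,F)\ar[r]^-{\phi_*}\ar[d]^-{\delta} & \Ext^1(E,Q)\ar[d]^-{\delta}\\
 & & \Ext^2(Q,F)\ar[r]^-{\phi_*} & \Ext^2(Q,Q)
}
$$
in which the long row and the long column are exact. We have $\phi_*\delta\, i_*=\delta\,\phi_*i_*=0$, so $\delta\, i_*=0$ by Lemma \ref{L1}(b). The column now shows that $\im i_*\subset\im i^*$, whence $\dim\im i_*\le\dim\Ext^1(F,F)$. The row shows that $\dim\ker i_*\le\dim\Hom(E,Q)$. Adding the two inequalities proves the lemma. \hfill$\Box$

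\section{Three components of $\mathcal{M}(3)$ with singularities of mixed dimension}\label{sec3}

\begin{Teo}[Ivanov-Tikhomirov]\label{Thm}
The closures of $\mathcal{X}(1,0)$, $\mathcal{X}(2,0)$ and $\mathcal{X}(2,1)$ have dimensions $22$, $24$ and $26$, and each of them is an irreducible component of $\mathcal{M}(3)$. At every point $[E]$ of these three families the scheme $\mathcal{M}(3)$ is smooth, and $\Sing(E)$ is the disjoint union of a line and a nonempty finite set.
\end{Teo}

\noindent\textit{Proof.} 1) We first show that $\overline{\mathcal{X}(n,s)}$ is irreducible of dimension $18+2r+4s$. This is the parameter count of \cite{IT}, arranged so that no universal sheaf on $\mathcal{R}=\mathcal{R}(0,2,2n)$ is needed.

Let $S\to\mathcal{R}$ be the principal bundle from (B), with its flat family $\{F_t\}_{t\in S}$, and let $d$ be the dimension of its fibres. By (A), $S$ is smooth and irreducible of dimension $13+d$. The conditions (\ref{adm}) on $(F_t,l,W)$ are open, and by (C) they can be satisfied. So the triples $(t,l,W)$ satisfying them form an irreducible variety of dimension $(13+d)+4+3s$. Over this variety the spaces $\Hom(F_t,Q)\simeq H^0(2\OO_Z(r))$ have constant dimension $2(r+1+s)$, so by base change they form a vector bundle. The epimorphisms make up an open subset $T$ of its total space, and $T\ne\emptyset$ since $\OO_Z(r)$ is generated by two sections. The kernel of the tautological epimorphism on $\PP\times T$ is flat over $T$ with fibres $\ker\phi$, because the source and target are flat. It defines a morphism $f:T\to\mathcal{M}(3)$ with image $\mathcal{X}(n,s)$. As $T$ is irreducible, so is $\overline{\mathcal{X}(n,s)}$.

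Consider the fibre of $f$ over $[E]\in\mathcal{X}(n,s)$. Since $F$ is reflexive and $Z$ has codimension 2, the map $i$ in (\ref{main}) identifies $F$ with $E^{\vee\vee}$. Thus $[E]$ determines $[F]$ and $Z=\mathrm{Supp}(E^{\vee\vee}/E)$, and $t$ ranges over the $d$-dimensional fibre of $S$ over $[F]$. For each such $t$ the subsheaf $\ker\phi\subset F_t$ is determined too, because $\Aut(F_t)=\mathbf{k}^*$. Hence $\phi$ ranges over one free orbit of $\Aut(Q)\simeq(\mathbf{k}^*)^{s+1}$. The fibre therefore has dimension $d+s+1$, and
\begin{equation}\label{dim}
\dim\overline{\mathcal{X}(n,s)}=(13+d)+4+3s+2(r+1+s)-(d+s+1)=18+2r+4s.
\end{equation}
For $(n,s)=(1,0),\ (2,0),\ (2,1)$ we have $r=2,\ 3,\ 2$, and (\ref{dim}) gives $22,\ 24,\ 26$.

2) Let $[E]$ belong to one of these three families. By (A) and (B), $\dim\Ext^1(F,F)=13$. Since $r\ge2$, Lemmas \ref{L2} and \ref{L1}(a) apply, and together with (B) they give
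$$
\dim\overline{\mathcal{X}(n,s)}\ \le\ \dim_{[E]}\mathcal{M}(3)\ \le\ \dim\Ext^1(E,E)\ \le\ 13+(2r+4s+5).
$$
By (\ref{dim}) the two ends are equal. Hence $\mathcal{M}(3)$ is smooth at $[E]$, and $\overline{\mathcal{X}(n,s)}$ is its irreducible component through this point.

Finally, $E$ coincides with $F$ outside $Z$ and differs from $E^{\vee\vee}$ at every point of $Z$. So $\Sing(E)=l\sqcup W\sqcup\Sing(F)$. The set $\Sing(F)$ is finite because $F$ is reflexive, and nonempty because $F$ has rank 2 and $c_3(F)\ne0$. \hfill$\Box$

\vspace{3mm}

\noindent\textbf{Remarks.} 1) The condition $r\ge2$ enters only in Lemma \ref{L1}(b). It cannot be dropped: by a separate result \cite[Theorem 4]{IT}, which we neither use nor reprove, the four families with $r\le1$ do not give components of $\mathcal{M}(3)$.

2) Section \ref{sec2} does not assume $\Ext^2(F,F)=0$. So in the proof above one may take for $\mathcal{R}$ any nonempty smooth irreducible open subscheme of any $\mathcal{R}(0,k,2n)$, whether or not it has the expected dimension, and replace 13 by $\dim\mathcal{R}$. For all $r\ge2$ and $s\ge0$ this gives a generically smooth component of $\mathcal{M}(0,k+1,2(n+1-r-s))$ of dimension $\dim\mathcal{R}+2r+4s+5$. For $\dim\mathcal{R}=8k-3$ this agrees with the formula in \cite[Main Theorem 1(ii)]{AJT}.

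\end{document}
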